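# A short proof of the Rainer–Schindl theorem on the quasianalytic Borel map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer and Schindl proved that the sequence space of every proper quasianalytic ultradifferentiable class contains an element that is not the jet of a germ in any quasianalytic class. We give a short proof that uses only the definition of quasianalyticity and an orthogonality argument in $L^2(0,1)$. It covers Roumieu and Beurling classes at once and needs no regularity of the weights.

## 1. The theorem

Functions are complex valued, germs are taken at $0\in\mathbb R^n$, and $j^\infty f=(\partial^\alpha f(0))_\alpha$ is the Borel map. For $f$ smooth near $Q_r=[-r,r]^n$, put
$$A_k(f,r)=\max_{|\alpha|=k}\ \max_{Q_r}|\partial^\alpha f|,\qquad k\ge0 .$$

A *growth condition* is a set $S$ of complex sequences such that, if $b\in S$ and $|c_k|\le|b_k|$ for all $k$, then $c\in S$. It defines a class of germs and a class of jets:
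$$\mathcal E_n(S)=\{f:\ (A_k(f,r))_k\in S\text{ for some }r>0\},$$
$$\Lambda_n(S)=\{(a_\alpha):\ (\max\nolimits_{|\alpha|=k}|a_\alpha|)_k\in S\}.$$
The class $\mathcal E_n(S)$ is *quasianalytic* if it contains no nonzero germ $f$ with $j^\infty f=0$.

All the classes considered by Rainer and Schindl [RS] have this form.

* For a weight matrix $\mathfrak M$ (an increasing family of weight sequences, possibly a single one), take the condition $b_k=O(\rho^kM_k)$. Requiring it for some $\rho>0$ and some $M\in\mathfrak M$ gives the Roumieu spaces $\mathcal E^{\{\mathfrak M\}}_{0,n}$ and $\Lambda^{\{\mathfrak M\}}_n$. Requiring it for all $\rho$ and $M$ gives the Beurling spaces $\mathcal E^{(\mathfrak M)}_{0,n}$ and $\Lambda^{(\mathfrak M)}_n$.
* For a weight function $\omega$, take $b_k=O(\exp(\psi^*(\rho k)/\rho))$ for some, respectively all, $\rho>0$. Here $\psi^*$ is the Young conjugate of $\psi(s)=\omega(e^s)$.

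**Theorem.** *Suppose that $\mathcal E_n(S)$ contains a germ that is not real analytic. Then there is an $a\in\Lambda_n(S)$ such that $a\notin j^\infty\mathcal E_n(T)$ for every quasianalytic class $\mathcal E_n(T)$.*

For weight matrices this is the main theorem of [RS], as stated in the introduction there, in both the Roumieu and the Beurling case. Theorems 5 and 6 of [RS] (arXiv numbering) express quasianalyticity by the equivalent Denjoy–Carleman series condition. Section 4 proves the classical implication needed for that wording, so neither version relies on a cited result.

## 2. Previous proofs and what is new

Carleman [Ca] proved non-surjectivity for quasianalytic Denjoy–Carleman classes, using a formula that reconstructs a function from its jet. Thilliez [Th] simplified this proof, and Esser and Schindl [ES] extended it to weight matrices. It produces a lacunary jet that depends on the class from which it is to be excluded. Esser and Schindl remark that the technique does not seem to give one jet that works for all classes [ES, §3.1]. Bonet and Meise [BM] treated weight functions by the Fourier–Laplace transform. Kiro [K] described the image of the Borel map for sufficiently regular weights.

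The proof of the full theorem in [RS] has three parts:

1. Bang's theorem on the zeros of successive derivatives [B] shows that a quasianalytic function with positive jet is absolutely monotone. This fact is due to Täcklind [Tä] and Bang.
2. Bernstein's theorem shows that such a function is analytic.
3. The Beurling case is reduced to the Roumieu case by constructing an intermediate weight and passing to its log-convex minorant. Weight functions are reduced to weight matrices by a representation theorem.

The later accounts [E, R] also use monotonicity or zeros of derivatives. The shortest earlier route I know replaces part 1 by the one-sided Bang inequality of Nazarov, Sodin and Volberg [NSV, §5.2]. It still rests on quantitative estimates for log-convex weights.

**The contribution here is the proof in Section 3, which uses none of these three parts.** It has two ideas.

* Averaging over dilations preserves all derivative bounds and can annihilate a lacunary jet. So injectivity of $j^\infty$ alone forces a lacunary Taylor series to converge. No estimate involving a weight is needed.
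* The derivative bounds of any one non-analytic germ already form a divergent jet in $\Lambda_n(S)$. So no auxiliary weight and no case distinction is needed.

The statement also becomes more general. The weights need not be log-convex, and $\mathcal E_n(S)$ need not be quasianalytic or contain the analytic germs. Moreover, one lacunary jet does work for all quasianalytic classes.

Step 1 below is a multiplicative form of convolution with an annihilating measure, a device familiar from mean-periodic functions. Step 2 is an easy case of classical results on Müntz spaces [CE, GM], and is proved in full. As I recall, [K] also treats sparse Taylor series for regular weights, and I claim no priority for the statement of the gap lemma.

## 3. The proof

We first note that quasianalyticity propagates. Let $\mathcal E_n(T)$ be quasianalytic and let $F$ be smooth near $Q_r$. Then
$$(A_k(F,r))_k\in T\ \text{ and }\ j^\infty F=0\quad\Longrightarrow\quad F=0\text{ on }Q_r. \tag{1}$$
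Indeed, consider the interior points $z$ of $Q_r$ at which $F$ and all its derivatives vanish. This set contains $0$ and is relatively closed. It is also open, since for such $z$ the germ $F(z+\cdot)$ lies in $\mathcal E_n(T)$ and has zero jet.

**Gap lemma.** *Let $K=\{k_1,k_2,\dots\}$ consist of positive integers with $k_{p+1}\ge100k_p$. Let $f$ belong to a quasianalytic class $\mathcal E_n(T)$, and suppose that $\partial^\alpha f(0)=0$ whenever $|\alpha|\notin K$. Then $\sum_k\partial_1^kf(0)\,t^k/k!$ has a positive radius of convergence.*

*Proof.* Choose $r$ with $(A_k(f,r))_k\in T$, and put $\varphi(t)=f(rt,0,\dots,0)$. Let $H\subset L^2(0,1)$ be the closed span of the unit vectors
$$e_p(t)=\sqrt{2k_p+1}\;t^{k_p}.$$

*Step 1: $\varphi\in H$.* Let $g\perp H$ with $\|g\|_2\le1$, and put $F(x)=\int_0^1f(tx)\,\overline{g(t)}\,dt$. Then $F$ is smooth near $Q_r$, and
$$\partial^\alpha F(x)=\int_0^1(\partial^\alpha f)(tx)\;t^{|\alpha|}\,\overline{g(t)}\,dt .$$
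Since $\|g\|_1\le 1$, we have $A_k(F,r)\le A_k(f,r)$. Also
$$\partial^\alpha F(0)=\partial^\alpha f(0)\,\langle t^{|\alpha|},g\rangle=0,$$
because the first factor vanishes if $|\alpha|\notin K$ and the second if $|\alpha|\in K$. By (1), $\langle\varphi,g\rangle=F(r,0,\dots,0)=0$. Hence $\varphi\in H^{\perp\perp}=H$.

*Step 2: elements of $H$ are convergent power series.* For $p<q$,
$$0<\langle e_p,e_q\rangle=\frac{\sqrt{(2k_p+1)(2k_q+1)}}{k_p+k_q+1}\le3\sqrt{k_p/k_q}\le3\cdot10^{p-q}.$$
So $\sum_{q\ne p}\langle e_p,e_q\rangle\le\frac23$ for every $p$. Using $2|c_pc_q|\le|c_p|^2+|c_q|^2$, we get for finite sums
$$\tfrac13\sum|c_p|^2\le\Big\|\sum c_pe_p\Big\|_2^2\le\tfrac53\sum|c_p|^2 .$$
Thus $c\mapsto\sum c_pe_p$ is an isomorphism of $\ell^2$ onto $H$. In particular,
$$\varphi(t)=\sum_p c_p\sqrt{2k_p+1}\;t^{k_p}\quad\text{in }L^2(0,1),$$
with $(c_p)$ bounded. This power series converges locally uniformly on $[0,1)$. Its sum equals $\varphi$ almost everywhere there, hence everywhere by continuity. It is therefore the Taylor series of $\varphi$ at $0$, which is $\sum_k\partial_1^kf(0)(rt)^k/k!$. ∎

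**Proof of the Theorem.** Take a non-analytic germ $u\in\mathcal E_n(S)$, and choose $r$ such that the sequence $b_k=A_k(u,r)$ lies in $S$. The sequence $(b_k/k!)^{1/k}$ is unbounded, since otherwise Taylor's formula would show that $u$ is analytic near $0$. So we can choose positive integers $k_p$ with
$$k_{p+1}\ge100k_p,\qquad b_{k_p}\ge p^{k_p}\,k_p!\,.$$
Put $a_\alpha=b_{|\alpha|}$ if $|\alpha|\in\{k_1,k_2,\dots\}$, and $a_\alpha=0$ otherwise. Then $a\in\Lambda_n(S)$, and $\sum_k a_{(k,0,\dots,0)}t^k/k!$ diverges for every $t\neq0$. By the gap lemma, $a$ is not the jet of a germ in any quasianalytic class. ∎

## 4. Appendix: the series condition

The proof of the Theorem is complete. This section connects it with the conditions on weights used in [RS], and recovers their remark on positive jets.

A weight matrix $\mathfrak N$ is called quasianalytic in [RS] if every $N\in\mathfrak N$ satisfies
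$$\nu_k:=N_k/N_{k-1}\ \text{ is nondecreasing},\qquad\sum_{k\ge1}1/\nu_k=\infty. \tag{2}$$
The uniqueness half of the Denjoy–Carleman theorem says that $\mathcal E^{\{\mathfrak N\}}_{0,n}$ is then quasianalytic. We derive this from its one-sided form.

The statement below and the use of a one-sided Bang norm come from [NSV, §5.2]. The step lengths are as in the argument of Bang and Cohen [Co]. Taking the norm over a whole interval lets one application of the mean value theorem replace Bang's Taylor expansion.

**Proposition.** *Let the positive sequence $N$ satisfy (2). Let $\varphi\in C^\infty[0,1]$ be real, with $\varphi^{(k)}\ge-N_k$ on $[0,1]$ and $\varphi^{(k)}(0)\ge0$ for all $k\ge 0$. Then $\varphi^{(k)}\ge0$ on $[0,1]$ for all $k\ge0$.*

*Proof.* For $x\ge0$, let $B(x)$ be the least $B\ge0$ such that
$$\varphi^{(k)}\ge-B\,2^kN_k\quad\text{on }[0,\min(x,1)]\text{ for all }k.$$
The function $B$ is nondecreasing and at most $1$, and $B(0)=0$.

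Fix $q\ge1$ and put $y=x+1/(4\nu_q)$. If $k\ge q$, then $\varphi^{(k)}\ge-2^{-q}2^kN_k$ by hypothesis. If $k<q$, then $N_{k+1}\le\nu_qN_k$, and the mean value theorem gives, on $[0,\min(y,1)]$,
$$\varphi^{(k)}\ge-B(x)2^kN_k-\frac{B(y)2^{k+1}N_{k+1}}{4\nu_q}\ge-\Big(B(x)+\tfrac12B(y)\Big)2^kN_k .$$
Hence $B(y)\le\max\{2^{-q},\,B(x)+\frac12B(y)\}$, and so
$$B(y)\le\max\{2^{-q},\,2B(x)\}.$$
Start at $x=0$ and apply this successively with $q=m,m-1,\dots,\ell$. The result is
$$B\Big(\sum_{q=\ell}^m\frac1{4\nu_q}\Big)\le2^{-\ell}.$$
For fixed $\ell$ and large $m$ the sum exceeds $1$. Thus $B(1)\le2^{-\ell}$ for every $\ell$, and $B(1)=0$. ∎

Now suppose that $A_k(f,r)\le C\rho^kN_k$, where $N$ satisfies (2), and let $x\in Q_r$. The $k$-th derivative of $t\mapsto f(tx)$ on $[0,1]$ is bounded by $C(nr\rho)^kN_k$, and this sequence again satisfies (2).

**Weight matrices.** If $j^\infty f=0$, the Proposition applied to $\pm\operatorname{Re}f(tx)$ and $\pm\operatorname{Im}f(tx)$ gives $f(x)=0$. So a quasianalytic weight matrix defines quasianalytic classes. The Theorem therefore contains Theorems 5 and 6 of [RS] as worded there.

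**Weight functions.** A weight function $\omega$ is called quasianalytic if $\int_1^\infty\omega(t)t^{-2}\,dt=\infty$. The sequence $N_k=\exp(\psi^*(\rho k)/\rho)$ is log-convex with $N_0=1$. Since $\psi^{**}=\psi$ and $\psi^*$ is nondecreasing, for $t\ge1$ we have
$$\frac{\omega(t)}{\rho}=\sup_{s\ge0}\Big(s\log t-\frac{\psi^*(\rho s)}\rho\Big)\le\log t+\sup_{k\ge0}\log\frac{t^k}{N_k}=\log t+\sum_{k\ge1}\log^+\frac t{\nu_k}.$$
Integrating against $t^{-2}\,dt$ gives $\rho^{-1}\int_1^\infty\omega(t)t^{-2}\,dt\le1+\sum_k1/\nu_k$. So if $\omega$ is quasianalytic, (2) holds for every $\rho$, and the corollaries of [RS] for weight functions follow too.

**Positive jets.** If $\partial_1^kf(0)\ge0$ for all $k$, apply the Proposition to $\varphi(t)=\operatorname{Re}f(rt,0,\dots,0)$. The remainder in Taylor's formula is nonnegative, so
$$\sum_{k\le m}\partial_1^kf(0)\,\frac{r^k}{k!}\le\varphi(1)\qquad\text{for all }m.$$
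This recovers the observation in [RS] that a positive quasianalytic jet in one variable must converge. For classes given by (2), it also shows directly that the jet $a_\alpha=A_{|\alpha|}(u,r)$ of Section 3, without any gaps, is never attained.
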